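# All highest weight irreducible representations of the quantum algebra $U_h(A_\infty)$ with a Gelfand–Tsetlin basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the highest weights for which an irreducible module of $U_h(a_\infty)$, or of its completion $U_h(A_\infty)$, has a basis of Gelfand–Tsetlin type. Neither integrality nor dominance is assumed. There are two families: the regular dominant weights, and a family of singular weights with negative integer central charge. For both we give the basis and the action of the generators explicitly. For every other highest weight we prove that no such basis exists.

## 1. INTRODUCTION

We classify the highest weight irreducible representations (irreps) of the Levendorskii–Soibelman algebras $U_h(a_\infty)\subset U_h(A_\infty)$ [9] that admit a Gelfand–Tsetlin basis. Such an irrep $V(M)$ is labeled by its signature $M=\{M_i\}_{i\in\mathbb Z}$, $M_i\in\mathbb C[[h]]$. (The notation is collected at the end of this section.) Deforming the modules of Ref. [12], Palev and Stoilova [13] constructed an irrep of $U_h(A_\infty)$ with an explicit basis under two conditions:

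(a) $M_i$ is constant for $i\ll0$ and for $i\gg0$ (finite signature);

(b) $M_i-M_j\in\mathbb Z_+$ for all $i<j$.

Condition (b) forces the central charge to be a non-negative integer. Their $C$-basis is adapted to the *central chain* of intervals $\{0\}\subset[-1,0]\subset[-1,1]\subset[-2,1]\subset\cdots$.

We allow every signature, and every chain $I_1\subset I_2\subset\cdots$ of integer intervals with $|I_n|=n$ and union $\mathbb Z$. By a *$C$-basis* we mean a basis of common eigenvectors of the centres of the subalgebras $U_q(gl(I_n))$.

Write $x\le y$ if $y-x\in\mathbb Z_+$. Call $L_i=M_i-i$ the *letters* of $M$. An *inversion* is a pair $i<j$ with $L_i\le L_j$. A *break* is an index $j$ with $M_j-M_{j+1}\notin\mathbb Z_+$. We say that $M$ is of **type (A)** if it has no inversion, and of **type (B)** if the following three conditions hold.

(B1) Some member $J=I_{n_0}$ of the chain contains no inversion and meets $\{j,j+1\}$ for every break $j$.

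(B2) There are no $i<j<k$ with $L_i\le L_j\le L_k$.

(B3) The deletion of a finite number $\kappa\ge1$ of letters turns $\{L_i\}$ into a sequence $\dots,z+1,z,z-1,\dots$.

**Theorem.** *The module $V(M)$ has a $C$-basis if and only if $M$ is of type (A) or (B). In both cases the basis is the set $\Gamma(M)$ of Definition 1, and the action is given by (4)–(6). Every finite signature, with or without a $C$-basis, gives a restricted irrep of $U_h(A_\infty)$.*

For $gl_N$ and $U_q(gl_N)$, bases for non-integral dominant weights were obtained by Futorny, Ramirez and Zhang [5], [6] as part of their theory of relation modules. Ref. [4] studies which highest weight modules are relation modules, Ref. [1] gives sufficient conditions for permuted chains, and Ref. [2] treats dominant weights of $\widehat{gl}_N$. The sufficiency of (A) is therefore essentially known. Our patterns follow Ref. [5], and the permutation of the chain is as in Ref. [1]. For the unitarizable highest weight modules of the Lie algebra $u(p,q)$ see Ref. [10].

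To our knowledge the family (B) and the necessity statement are new. The modules of type (B) that are not of type (A) have coinciding entries in their Gelfand–Tsetlin rows, so they are not relation modules. The necessity proof uses the simple-pole criterion familiar from tame and thin modules of Yangians and quantum loop algebras [11], [16].

Section 2 constructs the bases. Section 3 shows that there are no others. Section 4 passes to $U_h(A_\infty)$.

We use the following notation.

- $\mathbb N=\{1,2,\dots\}$, $\mathbb Z_+=\{0,1,\dots\}$, $\mathbb K=\mathbb C((h))$.
- $q=e^{h/2}$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$.
- A *class* is a coset of $\mathbb Z$ in $\mathbb C[[h]]$. Inequalities and intervals always refer to a single class.
- $\langle S\rangle$ is $1$ if the statement $S$ is true and $0$ otherwise.
- $\varepsilon_i$ is the $i$-th coordinate weight.
- $I_n=[a_n,b_n]$, and $p_n$ is the element of $I_n\setminus I_{n-1}$, with $I_0=\emptyset$.
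- *Step $n$* is the passage from $I_n$ to $I_{n+1}$. It is *right* if $p_{n+1}=b_{n+1}$ and *left* otherwise.

## 2. REPRESENTATIONS OF THE ALGEBRA $U_h(a_\infty)$

The algebra $U_h(a_\infty)$ has generators $e_i,f_i,h_i$ ($i\in\mathbb Z$) and a central element $c$. Fix $\xi_0,\xi_1\in\mathbb C[[h]]$ and put
$$c=\xi_0-\xi_1,\qquad H_i=h_i+\xi_0\ \ (i\le0),\qquad H_i=h_i+\xi_1\ \ (i>0).\tag{1}$$
The defining relations then become the Serre relations together with
$$[H_i,H_j]=0,\qquad [e_i,f_j]=\delta_{ij}[H_i-H_{i+1}],$$
$$[H_i,e_j]=(\delta_{ij}-\delta_{i,j+1})e_j,\qquad [H_i,f_j]=-(\delta_{ij}-\delta_{i,j+1})f_j .$$

Until Section 4 we work with the $\mathbb K$-algebra $U$ generated by $e_i,f_i,q^{\pm H_i}$. The module $V(M)$ is the irreducible $U$-module generated by a vector $v$ with $e_iv=0$ and $H_iv=M_iv$. For an interval $I$, let $U(I)\cong U_q(gl_{|I|})$ be the corresponding subalgebra and $Z(I)$ its centre.

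We use the following standard facts.

1. There is a polynomial $P_I(\tau)$ in $\tau^{-1}$, with coefficients in $Z(I)$, which acts on modules of highest weight $\mu$ as $\prod_{i\in I}(1-q^{2(\mu_i-i+\min I)}/\tau)$ [14]. We put $P_n=P_{I_n}$ and $P_0=1$.
2. An element of $U_q(gl_N)$ that kills all finite-dimensional modules with integral weights is zero [7, 5.11].
3. Lusztig's automorphisms $T_w$ fix the centre, and $T_{ww'}=T_wT_{w'}$ when the lengths add. If $w\alpha_j>0$, then $T_w$ sends the $j$-th raising (lowering) generator into the subalgebra generated by the raising (lowering) generators. If $w\alpha_j=\alpha_k$, the image is the $k$-th one [7, Ch. 8].

We first straighten the chain. Identify $U(I_N)$ with $U_q(gl_N)$ in the order-preserving way and apply $T_w$, where $p_{w(j)}$ is the $j$-th element of $I_N$. These isomorphisms are compatible as $N$ grows. Indeed, a right step does not change $w$, and a left step multiplies $w$ on the right, with lengths adding, by the cycle that sends each $\alpha_{j+1}$ to $\alpha_j$.

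Thus $U$ has Chevalley generators $E_n,F_n,K_n^{\pm1}$ ($n\in\mathbb N$), with $K_n=q^{H_{p_n}}$, for which $U(I_1)\subset U(I_2)\subset\cdots$ is the standard chain. For the central chain, in the conventions of Ref. [7],
$$
\begin{aligned}
&e_j=E_{m-1}E_m-q^{-1}E_mE_{m-1},\quad f_j=F_mF_{m-1}-qF_{m-1}F_m &&(j\ge0,\ m=2j+2),\\
&e_{-1}=-F_1q^{H_0-H_{-1}},\quad f_{-1}=-q^{H_{-1}-H_0}E_1,\\
&e_j=-(F_{m-1}F_m-qF_mF_{m-1})\,q^{H_{j+1}-H_j} &&(j\le-2,\ m=-2j-1),\\
&f_j=-q^{H_j-H_{j+1}}(E_mE_{m-1}-q^{-1}E_{m-1}E_m) &&(j\le-2,\ m=-2j-1).
\end{aligned}\tag{2}
$$
For any chain, fact 3 gives the following. If step $n$ is right, $b=p_{n+1}$ and $b-1=p_m$, then $e_{b-1}$ is a combination of products containing each of $E_m,\dots,E_n$ exactly once. If step $n$ is left, $a=p_{n+1}$ and $a+1=p_m$, then $e_a$ is such a combination of $F_m,\dots,F_n$, times a Cartan factor.

We now define the patterns. For type (A) put $\kappa=n_0=\infty$. For type (B), let $i(z)$ be the position of the letter $z$ in the subsequence of (B3). Then $M_i$ equals a constant $M_-$ for $i\ll0$, it equals $M_+=M_-+\kappa$ for $i\gg0$, and
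$$M_--z\le i(z)\le M_+-z .\tag{3}$$

A *pattern* $X$ is a sequence of rows $X_n$ ($n\ge1$), where $X_n$ consists of $\min(n,\kappa)$ labeled entries. We put $X_0=\emptyset$. The *full row* $\bar X_n$ is the multiset $X_n$, supplemented for $n>\kappa$ by the elements of $[M_+-n+1,M_-]$. The *upper row* $X_n^+$ is $X_{n+1}$, supplemented for $n=\kappa$ by one fixed entry $M_-$.

A *wall* is a pair $x\in X_n$, $y\in X_n^+$ of entries of the same class. Its *state* is the truth value of $x\le y$.

**Definition 1.** *The highest pattern $\hat X$ is the pattern with full rows $\{L_i+a_n\}_{i\in I_n}$. The set $\Gamma(M)$ consists of all patterns that are obtained from $\hat X$ by adding integers to finitely many entries and have every wall in the same state as $\hat X$.*

Under (b), and for the central chain, these are the $C$-patterns of Ref. [13] with shifted entries. On the span of $\Gamma(M)$ set
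$$K_nX=q^{\,\sum\bar X_n-\sum\bar X_{n-1}+n-1}X,\tag{4}$$
$$E_nX=-\sum_{x\in X_n}\frac{\prod_{y\in X_n^+}[x-y]}{\prod_{x'\in X_n\setminus x}[x-x']}\;X(x\to x+1),\tag{5}$$
$$F_nX=\sum_{x\in X_n}\frac{\prod_{z\in X_{n-1}}[x-z]}{\prod_{x'\in X_n\setminus x}[x-x']}\;X(x\to x-1),\tag{6}$$
omitting all patterns outside $\Gamma(M)$. For $\kappa=\infty$ and ordinary interlacing patterns, (4)–(6) are the known formulas for the finite-dimensional irreps of $U_q(gl_N)$ [15], [6].

A *separator* of two entries $x<x'$ of $X_n$ is an entry $y\in X_n^+$ with $x\le y<x'$, or an entry $z\in X_{n-1}$ with $x<z\le x'$. Being a separator depends only on the states of walls.

**Proposition 1.** *Let $M$ be of type (A) or (B). Then $\hat X$ is well defined. In every pattern of $\Gamma(M)$ the entries of a row are distinct, and any two of the same class have at least two separators.*

*Proof.* It suffices to treat $\hat X$. Put $Y_n=\hat X_n-a_n$ and $Y_n^+=\hat X_n^+-a_{n+1}$. For type (B) put
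$$\alpha_n=M_--a_n,\qquad\beta_n=M_+-b_n,\qquad\text{so that }\ \alpha_n-\beta_n+1=n-\kappa .$$
Then $Y_n$ is the multiset of letters of $I_n$ with $[\beta_n,\alpha_n]$ removed. By (3), every element of this interval does occur in $I_n$, so $\hat X$ is well defined.

In these coordinates a wall across a right step separates $x\le y$ from $x>y$. A wall across a left step separates $x\ge y$ from $x<y$. The situation is therefore symmetric under the reflection $L_i\to-L_{-i}$, which exchanges left and right.

For $n\le n_0$ no letter is repeated in $I_n$. Let $n\ge n_0$. By (B1),
$$L_i\le M_--i\quad(i\text{ left of }J),\qquad L_i\ge M_+-i\quad(i\text{ right of }J).\tag{7}$$
So a letter $z>\alpha_n$ of $I_n$ does not lie left of $J$, while the letter immediately left of $J$ is $\le\alpha_n+1\le z$. By (B2), no later letter is $\ge z$. In particular $z$ is not repeated in $I_n$. The symmetric statement holds for $z<\beta_n$. Letters of other classes lie in $J$, and no letter occurs three times. Hence the entries of $Y_n$ are distinct.

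An entry of $Y_n$ lying in $[\beta_n,\alpha_n]$ occurs twice in $I_n$. Using (B2) again, we obtain:

(Q) *Let $n\ge n_0$ and $z\in Y_n$. If $z\ge\beta_n$, some occurrence of $z$ in $I_n$ is followed by no letter $\ge z$. If $z\le\alpha_n$, some occurrence of $z$ in $I_n$ is preceded by no letter $\le z$.*

Now let $x<x'$ be neighbouring entries of $Y_n$, let $\sigma$ be the number of their separators, and let $\chi$ be the indicator of $[x,x')$. By symmetry assume that step $n$ is right, and put $b=b_{n+1}$. Then, as multisets,
$$Y_n^+=Y_n+\{L_b\}-\langle n>\kappa\rangle\{\beta_{n+1}\}.\tag{8}$$

*Case 1: step $n-1$ is right.* Here $Y_{n-1}=Y_n-\{L_{b-1}\}+\langle n>\kappa\rangle\{\beta_n\}$, and the lower separators are its entries in $(x,x']$. Since $\beta_{n+1}=\beta_n-1$,
$$\sigma=2+\chi(L_b)-\chi(L_{b-1}-1).$$
Suppose $x<L_{b-1}\le x'$. Then $I_n$ contains an inversion, so $n>n_0$ and $b-1$ lies right of $J$. Thus $L_b<L_{b-1}\le x'$. By (Q) we have $x<\beta_n$, so $x\le\beta_{n+1}\le L_b$ by (7). Hence $\chi(L_b)=1$, and $\sigma\ge2$.

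*Case 2: step $n-1$ is left.* Put $a=a_n$. Now $Y_{n-1}=Y_n-\{L_a\}+\langle n>\kappa\rangle\{\alpha_n\}$, and the lower separators are its entries in $[x,x')$. So
$$\sigma=2+\chi(L_b)-\chi(L_a)+\langle n>\kappa\rangle\big(\chi(\alpha_n)-\chi(\beta_{n+1})\big).$$

If $n\le n_0$, then $\chi(L_a)=0$, because $I_n$ has no inversion. If moreover $n>\kappa$ and $\chi(\beta_{n+1})=1$, then $x'\ge\beta_n$. As no letter is repeated, $x'>\alpha_n$, and so $\chi(\alpha_n)=1$.

If $n>n_0$, then $L_a\le\alpha_n$ and $L_b\ge\beta_{n+1}$ by (7). There are two subcases.

- For $n\le\kappa$ we have $\alpha_n\le\beta_{n+1}$, so $L_a\le L_b$. If $\chi(L_a)=1$, then (B2) gives $L_b<x'$, so $\chi(L_b)=1$.
- For $n>\kappa$ apply (Q) to $x'$. If $\chi(L_a)=1$, it gives $x'>\alpha_n$, so $\chi(\alpha_n)=1$. If $\chi(\beta_{n+1})=1$, it gives $x'>L_b$, so $\chi(L_b)=1$.

In all cases $\sigma\ge2$. ∎

Let $-\Omega_n$ be the coefficient of $\tau^{-1}$ in $P_n$. Put $F_n^{(k)}=(q^{-2}-1)^{-k}(\operatorname{ad}\Omega_n)^kF_n$ and
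$$\Psi_n(\tau)=K_nK_{n+1}^{-1}\,\frac{P_{n+1}(q^{-2}\tau)\,P_{n-1}(\tau)}{P_n(\tau)\,P_n(q^{-2}\tau)} .$$

**Proposition 2.** *In $U$ one has*
$$\Psi_n(\tau)=K_nK_{n+1}^{-1}+(q-q^{-1})\sum_{k\ge1}[E_n,F_n^{(k)}]\,\tau^{-k}.\tag{9}$$
*For $M$ of type (A) or (B), Eqs. (4)–(6) define a representation of $U$, in which*
$$P_n(\tau)X=\prod_{x\in\bar X_n}(1-q^{2x}/\tau)\,X.\tag{10}$$

Eq. (9) is a Drinfeld relation in an evaluation representation (cf. Ref. [3]). We derive it along the way.

*Proof.* *Generic entries.* Regard the $q^x$ and $q^{M_+}$ as indeterminates, and omit no terms in (5) and (6). Each defining relation of $U$ then amounts to a set of rational identities. For $\kappa=\infty$ they hold at all integer patterns lying deep inside the interlacing cone. These points are Zariski dense, so the identities hold.

For finite $\kappa$, use the finite-dimensional modules of highest weight $(\lambda_1,\dots,\lambda_\kappa,M_+,\dots,M_+)$. The rows of their Gelfand–Tsetlin patterns are our full rows. Their formulas differ from (5) and (6) only for $n>\kappa$, by a factor $[x-M_++n]$ in $E_n$ and a factor $[x-M_++n-1]^{-1}$ in $F_n$. Both factors disappear when the basis vectors are multiplied by $\prod_{n>\kappa}\prod_{x\in X_n}[x-M_++n-1]!$. Density applies again.

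Next, take (10) for the moment as the definition of $P_n$. Then $F_n^{(k)}$ is (6) with the term of $x$ multiplied by $q^{2kx}$. The off-diagonal part of $[E_n,F_n^{(k)}]$ cancels, as it does for $k=0$. The diagonal part is
$$\sum_{x\in X_n}\big(\gamma_x(x-1)\,q^{2kx}-\gamma_x(x)\,q^{2k(x+1)}\big),\qquad
\gamma_x(u)=-\frac{\prod_{y\in X_n^+}[u-y]\prod_{z\in X_{n-1}}[u+1-z]}{\prod_{x'\in X_n\setminus x}[u-x'][u+1-x']}.$$
On the other hand, the supplements of the full rows cancel in $\Psi_n$, leaving
$$\Psi_n(q^{2u})=\frac{\prod_{y\in X_n^+}[u-1-y]\prod_{z\in X_{n-1}}[u-z]}{\prod_{x\in X_n}[u-x][u-1-x]} .$$
The partial fraction expansion of this function of $\tau=q^{2u}$ is (9).

*Specialization.* Consider a matrix element of one of these relations between two patterns of $\Gamma(M)$. It is a sum over paths, each move of which changes one entry by $\pm1$. No row is changed three times, and at most one row is changed twice.

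Replace each $q^x$ by $q^xe^{c_xt}$, with distinct $c_x\in\mathbb N$, leaving the fixed entry unchanged. Every vanishing bracket acquires a simple zero at $t=0$. By Proposition 1, the paths inside $\Gamma(M)$ tend to the values prescribed by (5) and (6).

Take a path that leaves $\Gamma(M)$. A wall whose state changes along it must at some move pass from $x=y$ to $x=y+1$. This move raises $x$ or lowers $y$, and in both cases its numerator contains $\pm[x-y]$. So each such wall contributes a zero, and there is at least one such wall.

A denominator can vanish only at the second change of a row, and only if the first change made two entries equal. This gives one simple pole. But at that moment each of the two separators of these entries has a wall in the wrong state, which gives two zeros. Hence the path contributes $0$ at $t=0$. So the defining relations hold on the span of $\Gamma(M)$, and so does (9) with $P_n$ defined by (10).

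*The centre.* The same specialization applies to ordinary Gelfand–Tsetlin patterns, where neighbours have one upper and one lower separator. In those modules $P_n$ does act by (10). By fact 2, Eq. (9) therefore holds in $U$. It expresses $P_{n+1}$ through $P_n$, $P_{n-1}$ and the generators. Since $P_1=1-K_1^2/\tau$, Eq. (10) on $\Gamma(M)$ follows by induction. ∎

**Proposition 3.** *The representation of Proposition 2 is $V(M)$, with highest vector $\hat X$, and $\Gamma(M)$ is a $C$-basis.*

*Proof.* The order of the entries within each class of a row is the same throughout $\Gamma(M)$. So the eigenvalues (10) determine the pattern. Every element of $Z(I_n)$ commutes with all $P_m$, and is therefore diagonal. Also, every submodule is spanned by patterns.

A move inside $\Gamma(M)$ has a non-zero coefficient. For irreducibility it remains to connect any two patterns $X,X'$ by such moves. The set $\Gamma(M)$ is closed under entrywise maximum, so we may assume $X\le X'$ entrywise and $X\ne X'$.

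Take an entry $x$ that is smaller in $X$ than in $X'$. If it cannot be raised, it is blocked by an entry equal to $x$ in the upper row or by an entry equal to $x+1$ in the lower row. The blocking entry is again smaller in $X$ than in $X'$. Passing to it increases the pair (value, row number) lexicographically, so we eventually reach an entry that can be raised. This proves irreducibility.

By (4), $\hat X$ has weight $M$. We show that every $e_i$ kills it. By symmetry it suffices to consider $e_{b-1}$, where step $n$ is right and $b=p_{n+1}$. Let $b-1=p_m$, so that steps $m,\dots,n-1$ are left. If $e_{b-1}\hat X\ne0$, some pattern of $\Gamma(M)$ arises from $\hat X$ by raising one entry in each of the rows $m,\dots,n$.

The raised entry of $Y_n$ cannot occur in $Y_n^+$. By (8) this forces $n>\kappa$, the raised entry is $\beta=\beta_{n+1}$, and $L_b\ne\beta$. Note that $\beta_j=\beta+1$ for $m\le j\le n$.

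Suppose that the raised entry of $Y_j$ is $\beta$, where $\max(m,\kappa)<j\le n$. The letter $\beta+1$ occurs in $I_j$. If $L_{a_j}=\beta$, then $I_j$ has an inversion, so $j>n_0$. Then $L_b\ge\beta+1$ by (7), contrary to (B2). Hence $L_{a_j}\ne\beta$, and so $\beta\in Y_{j-1}$. The wall between the two entries $\beta$ forces this one to be raised as well.

If $m\le\kappa$, we descend in this way to row $\kappa$. There the entry $\beta$ is blocked by the fixed entry, whose coordinate is $\alpha_{\kappa+1}=\beta_{\kappa+1}=\beta+1$. This is a contradiction.

If $m>\kappa$, we descend to row $m$, and step $m-1$ is right. Raising $\beta$ in $Y_m$ requires that $\beta+1$ does not belong to
$$Y_{m-1}=Y_m-\{L_{b-1}\}+\{\beta+1\}.$$
So $L_{b-1}=\beta+1$. Since the letter $\beta$ occurs in $I_m$, there is an inversion in $I_m$, and $m>n_0$. Then $\beta\le L_b<L_{b-1}$, that is, $L_b=\beta$. This is again a contradiction. ∎

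## 3. REPRESENTATIONS WITHOUT A $C$-BASIS

**Definition 2.** *A signature is tame on $I_N$ if the centres $Z(I_n)$, $n\le N$, are diagonalizable on the irreducible $U(I_N)$-module with this highest weight. It is tame if this holds for all $N$.*

The module $V(M)$ is the increasing union of the irreducible modules $U(I_N)v$. So it has a $C$-basis exactly when $M$ is tame, and for this it is enough that $M$ be tame on infinitely many $I_N$. Diagonalizability passes to subquotients. Hence, if $M$ is tame, the weight of any $U(I_N)$-highest vector of $V(M)$ is tame on $I_N$.

The automorphism $e_i\to e_{-i-1}$, $f_i\to f_{-i-1}$, $H_i\to-H_{-i}$ reflects the chain and replaces $L_i$ by $-L_{-i}$. So each statement below has a mirror image.

**Proposition 4.** *Let $M$ be tame on $I_N$, let $a<b$ lie in $I_N$, and let $r<s$. Let $\nu_{ab}(z)$ be the number of $i$ with $a<i<b$ and $L_i=z$, and put*
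$$\Delta=\nu_{ab}(s)-\nu_{ab}(r)+\langle r<L_a\le s\rangle-\langle r\le L_b<s\rangle .$$
*If $b$ enters the chain later than $a$, then $\Delta\le1$. Otherwise $\Delta\ge-1$.*

*Proof.* The second statement is the mirror image of the first. The first is trivial for $b=a+1$, so let $b>a+1$.

The interval $I$ preceding the entry of $b$ ends at $b-1$ and contains $a$. The space $W=U([a,b])v$ is killed by the $e_i$ with $i<a$. By the Harish-Chandra projection, $P_I$ acts on $W$ as $P_{[a,b-1]}$, with $\tau$ rescaled, times a scalar polynomial. Hence $P_{[a,b-1]}$ is diagonalizable on $W$.

For the rest of the proof use an auxiliary chain passing through
$$[a+1,b-1]\subset[a,b-1]\subset[a,b],$$
and put $n=b-a$. Then $E_n$ has weight $\varepsilon_a-\varepsilon_b$, so $E_nv=0$. We describe an eigenvalue of $P_n$ by a multiset $X$ as in (10), with $a$ subtracted from all entries. For $v$ this multiset is $X^0=\{L_a,\dots,L_{b-1}\}$.

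Let $w\in W$ be an eigenvector with multiset $X$. We claim that
$$F_nw=\sum_x w_x^-,\qquad E_nw=\sum_x w_x^+,$$
where $x$ runs over the distinct entries of $X$, and $w_x^\pm$ is zero or an eigenvector with multiset $X(x\to x\pm1)$.

To see this, let $\zeta$ be a polynomial in the coefficients of $P_n$. The coefficients $c_k$ of $\prod_{x\in X}\big(T-\zeta(X(x\to x-1))\big)=\sum_k c_kT^k$ are symmetric in the entries of $X$, so they define central elements. The relation $\sum_k\zeta^kF_nc_k=0$ holds in the finite-dimensional modules, hence in $U$. So every eigenvalue occurring in $F_nw$ agrees, on each $\zeta$, with one of the multisets $X(x\to x-1)$. A vector space over $\mathbb K$ is not a finite union of proper subspaces, so one $x$ serves for all $\zeta$. The argument for $E_n$ is the same.

Let $W'$ be the span of the vectors obtained from $v$ by repeatedly taking components $w\mapsto w_x^-$. All its multisets arise from $X^0$ by lowering entries, and $P_{n\pm1}$ act on it by scalars. Since $F_n^{(k)}w=\sum_xq^{2k(x+a)}w_x^-$, each $w_x^-$ is a combination of the $F_n^{(k)}w$. So (9) and induction show that $W'$ is stable under $E_n$.

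Apply (9) to an eigenvector $w\in W'$ that is also a weight vector, and take the component with multiset $X$. The result is
$$\Psi_n(\tau)w=K_nK_{n+1}^{-1}w+\sum_u\frac{g_u}{\tau-q^{2(u+a)}},$$
where the vector $g_u$ vanishes if $w_u^-=w_{u-1}^+=0$. Let $\pi_X(u)$ be the order of the pole of the eigenvalue of $\Psi_n$ at $\tau=q^{2(u+a)}$, counted negatively at a zero. We have shown that
$$\pi_X(u)\le1,\qquad\text{and}\qquad\pi_X(u)=1\ \Longrightarrow\ w_u^-\ne0\ \text{ or }\ w_{u-1}^+\ne0 .\tag{11}$$

By the definition of $\Psi_n$, the order $\pi_X(u)$ is the number of entries of $X$ equal to $u$ or $u-1$, plus a term independent of $X$. For $X^0$ it equals
$$\pi^0(u)=\nu_{ab}(u)-\nu_{ab}(u-1)+\langle L_a=u\rangle-\langle L_b=u-1\rangle .$$
Thus $\Delta=\sum_{r<u\le s}\pi^0(u)$.

Suppose $\Delta\ge2$. Since $\pi^0\le1$, there are $u_2<u_1$ with $\pi^0(u_1)=\pi^0(u_2)=1$ and $\pi^0=0$ strictly between them. We show by descending induction that, for $u_2\le u\le u_1$, the multiset $X^u=X^0-\{u_1\}+\{u\}$ occurs in $W'$.

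If $X^u$ occurs and $u>u_2$, then $\pi_{X^u}(u)=1$. The alternative $w_{u-1}^+\ne0$ in (11) would give a multiset with more entries $\ge u$ than $X^0$ has, which is impossible in $W'$. So $w_u^-\ne0$, and $X^{u-1}$ occurs.

Finally $\pi_{X^{u_2}}(u_2)=2$, contrary to (11). ∎

**Proposition 5.** *A tame signature with an inversion is of type (B).*

*Proof.* *Condition (B2).* Let $a<j<b$ and $L_a\le L_j$, and suppose that $b$ enters later than $a$. In Proposition 4 take $s=L_j$, and take $r$ below all letters of this class in $[a,b]$. Then $\Delta\ge2-\langle L_b<L_j\rangle$. Hence
$$L_b<L_j.\tag{12}$$
Together with its mirror image, this gives (B2).

*Condition (B1).* Suppose that step $n-1$ is right and that $b=p_n$ is a break. We claim that $I_n$ has no inversion.

An inversion $(i,b)$ would give $L_{b+1}<L_b$ by (12), so $b$ would not be a break.

Suppose that $(i,j)$ is an inversion in $I_n$ with $j<b$. Since $b$ is a break, $f_b^dv\ne0$ for all $d$, and this vector is $U(I_n)$-highest. So $M-d\varepsilon_b$ is tame on $I_n$. Apply Proposition 4 to it with $a=i$, $s=L_j$ and $r$ as above. For large $d$ we get $\Delta\ge2$, a contradiction. This proves the claim, and its mirror image holds too.

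If there were infinitely many breaks, infinitely many $I_n$ would be free of inversions, and hence so would $M$. So there is a least $n_0\ge1$ such that $J=I_{n_0}$ meets $\{j,j+1\}$ for all breaks $j$. If $n_0>1$, then by minimality the claim or its mirror image applies to $J$. So $J$ has no inversion, and (B1) holds.

*Condition (B3).* Let $S_-$ and $S_+$ be the sets of letters to the left and to the right of $J$. Each lies in one class, and its letters decrease strictly from left to right. Apply (12) and its mirror image to an inversion, with a distant third index. This shows that $S_-$, $S_+$ and the letters of every inversion lie in the same class.

We work in this class. Let $S_0$ be the set of its letters in $J$, and let $\nu(z)$ be the total number of occurrences of $z$. In Proposition 4 take $a\ll0\ll b$, entering the chain in either order. We obtain
$$|\nu(r)-\nu(s)|\le1\qquad\text{for all }r,s.\tag{13}$$
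This applies to every tame signature with the same three-part form.

Suppose $L_j\in S_+$, with $j$ right of $J$, and $L_j-1\notin S_+$. Take any right step $N$ with $j\in I_N$, and put $b=p_{N+1}$. The module $U([j,b])v$ is finite-dimensional. By the branching rule it contains a $U([j,b-1])$-highest vector of weight $M-\varepsilon_j+\varepsilon_b$. This vector is $U(I_N)$-highest. Hence $M-\varepsilon_j$ is tame.

By repeating this move and its mirror image, we see that tameness is preserved by the following replacements, for $r<s$:

- replacing $s\in S_+$ by $r\notin S_+$;
- replacing $r\in S_-$ by $s\notin S_-$.

Applying (13) after such a replacement gives, for $r<s$,
$$s\in S_+,\ r\notin S_+\ \Longrightarrow\ \nu(s)>\nu(r);\qquad r\in S_-,\ s\notin S_-\ \Longrightarrow\ \nu(r)>\nu(s).\tag{14}$$

Take an inversion $(i,j)$. Up to reflection, $j$ lies right of $J$ and $i$ does not. If $L_i\in S_+$, then $\nu(L_i)\ge2$. Otherwise (14) gives $\nu(L_j)\ge2$. So some letter is repeated, and (13) shows that $\nu\ge1$ on the whole class.

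Consequently $S_-$ contains all sufficiently large elements, and $S_+$ contains all sufficiently small ones. Let $s$ be the largest element not in $S_-$, and $r$ the smallest element not in $S_+$. We claim that $[r,s]\subset S_0$.

Suppose $r\le z\le s$ and $z\notin S_0$. Then $z$ lies in $S_-$ or $S_+$. In either case (14) gives $\nu(z)\ge2$, so $z$ lies in both, and $r<z<s$. Replace $z$ by $r$ in $S_+$ and by $s$ in $S_-$. The new signature is tame and has $\nu(z)=0$ and $\nu(s)\ge2$, contrary to (13).

Now take the elements $>s$ from $S_-$, the elements of $[r,s]$ from $S_0$, and the rest of the class from $S_+$. This is a subsequence as in (B3). It omits finitely many letters, and it omits at least one because some letter is repeated. ∎

Propositions 3 and 5 prove the first two assertions of the Theorem.

*Examples.*

1. Let $M_i=\xi$ for $i\le0$ and $M_i=0$ for $i>0$. This signature is of type (B) if $\xi\in-\mathbb N$ and of type (A) otherwise. So the vacuum module has a $C$-basis at every central charge.

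2. Let $\lambda,\lambda'$ be partitions with $k,k'$ non-zero parts, let $\kappa\in\mathbb N$, and put
$$M=(\dots,-\kappa,-\kappa,\,-\kappa-\lambda'_{k'},\dots,-\kappa-\lambda'_1,\ \lambda_1,\dots,\lambda_k,\,0,0,\dots).$$
There is a $C$-basis exactly when $k+k'\le\kappa$. These are the highest weights of the bosonic Howe duality at level $-\kappa$ [8].

3. The signature $(\dots,-2,-2,-1,-1,0,0,\dots)$ has a $C$-basis exactly when the two positions of $-1$ form the interval $I_2$. So the dependence on the chain in (B1) cannot be removed.

## 4. REPRESENTATIONS OF THE ALGEBRA $U_h(A_\infty)$

We return to the ring $\mathbb C[[h]]$. A *form* of $V(M)$ is a direct sum of $\mathbb C[[h]]$-lattices in the weight spaces that is stable under all $e_i,f_i$. Every $V(M)$ has a form, namely the span of the monomials in the $f_i$ applied to $v$.

Suppose that $M$ is of type (A) or (B), and that $M_i-M_j\in\mathbb Z$ whenever $M_i(0)-M_j(0)\in\mathbb Z$. The latter holds for all complex signatures, and also under (b). Then the denominators in (5) and (6) are units of $\mathbb C[[h]]$, so $\Gamma(M)$ itself spans a form.

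By (1), the $h$-adic completion $V(M;\xi_0,\xi_1)$ of any form is a topologically free $U_h(a_\infty)$-module. We call it an irrep because its weight vectors span the irreducible module $V(M)$ over $\mathbb K$.

The algebra $U_h(A_\infty)$ consists of series $\sum_k h^ku_k$. Each $u_k$ is a possibly infinite combination of ordered monomials in the $f_i$, $h_i$, $e_i$ and $c$, subject to the local finiteness conditions of Ref. [9] (see Definition 1 in Ref. [13]).

**Definition 3** [9]. *A representation of $U_h(a_\infty)$ is restricted if every vector is a series $\sum_k h^kv_k$, where for each $v_k$ there is an $r$ such that $v_k$ is killed by:*

- *every $h_i$ with $|i|\ge r$;*
- *every monomial in the $e_i$ containing an index with $|i|\ge r$;*
- *every non-empty monomial in the $f_i$ whose indices are all $\ge r$ or all $\le-r$.*

A restricted representation extends to $U_h(A_\infty)$, the series acting term by term [9, Sect. 4]; see also Proposition 7 of Ref. [13].

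**Proposition 6.** *For any signature and any form, $V(M;\xi_0,\xi_1)$ is restricted if and only if $M_i=\xi_0$ for $i\ll0$ and $M_i=\xi_1$ for $i\gg0$.*

*Proof.* If $h_i$ kills a non-zero vector for all large $|i|$, it kills each of its weight components. Their weights differ from $M$ in finitely many places, so the condition is necessary.

Conversely, assume the condition. Each $v_k$ may be taken to be a finite sum of weight vectors, so it suffices to consider one vector $w$ of weight $M-\eta$. Choose $r$ so that $\eta$ involves only simple roots with $|i|<r-2$, and so that $M_i$ takes its limiting values for $|i|\ge r-1$.

Then $h_iw=0$ for $|i|\ge r$. A monomial in the $e_i$ containing such an index takes $w$ outside the weights of $V(M)$, and hence kills it. Finally, for $|i|\ge r$ the generator $f_i$ kills $v$ and commutes with the generators $f_j$ that produce $w$ from $v$. So $f_iw=0$. ∎

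This completes the proof of the Theorem. For signatures outside (A) and (B) the module of Proposition 6 exists, but we give no explicit basis for it. By Proposition 5, no such basis can diagonalize the centres.

The results of Sections 2 and 3 also hold when $h$ is a complex number and $q=e^{h/2}$ is not a root of unity. Changing the $M_i$ by multiples of $2\pi\sqrt{-1}/h$ only twists $V(M)$ by a sign automorphism that preserves every $U(I)$. So we may choose the $M_i$ in such a way that $q^{2x}$ determines $x$ on the union of their classes. With this normalization the proofs apply unchanged, with $\mathbb K=\mathbb C$.
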